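\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\welfare}{\mathsf{Welfare}}
\newcommand{\prophet}{\operatorname{Prophet}}
\newcommand{\eaopt}{\operatorname{ExAnteOpt}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator*{\avg}{avg}

\title{How Far Can Supply-Based Prices Go?\\
A Tight $1-1/e$ Bound for Multi-Unit Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

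\begin{document}
\maketitle

\begin{abstract}
A seller holds at least $k$ copies of each of many items. She faces buyers
with independent fractionally subadditive (XOS) valuations, who arrive in an
order she does not know. Under \emph{supply-based pricing}, she fixes for each
item a nondecreasing sequence of prices for its successive copies. Chawla,
Dang, Huang and Wang (2025) showed that such prices secure a
$1-(k/(k+1))^k\to1-1/e$ fraction of the optimal welfare. Huang (2026) showed
that they cannot secure more than $2\sqrt2-2\approx0.828$, and that they do
beat $1-1/e$ when buyers are unit-demand and supply is large. What is the best
ratio for XOS buyers?

We close the gap in the large-supply limit. For every $k$, no supply-based
mechanism guarantees more than $1-1/e\approx0.632$ of the prophet's welfare.
This holds for randomized mechanisms, for any number of distinct prices, and
under every tie-breaking rule. The optimal ratio therefore converges to exactly
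$1-1/e$, and $O(1/\epsilon)$ prices per item come within $\epsilon$ of the
limit. In particular, the known guarantees of $9/13$ and $e/(e+1)$ for
unit-demand buyers cannot be extended to XOS buyers. The proof places many
copies of the triangular instance of online matching inside a single known
market, so that the arrival order alone selects which copy is played.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A summer school offers workshops on several weekends, each with a limited
number of seats. A participant can travel on only one weekend. Once there, she
attends every workshop that is worth its fee to her, so she picks the weekend
whose programme leaves her the largest surplus. The organizers publish their
fees before registration opens, and they may let a workshop's fee rise as its
seats are taken. They know who is likely to register, but not in what order.
If the rooms are very large, how much of the attainable value can such fees
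guarantee?

This is a \emph{multi-unit combinatorial prophet inequality} with fractionally
subadditive (XOS) buyers. Every item comes in at least $k$ copies, and
valuations are drawn independently from known distributions. Buyers come one
at a time and take their favorite bundle at the current prices. The resulting
welfare is compared with that of a prophet, who allocates optimally after
seeing all valuations.

With a single item, one fixed price is asymptotically optimal as $k$
grows~\cite{HKS07,CDL24}. With many items, \citet{FGL15} obtain half of the
optimum from fixed prices, and \citet{Huang26} proved that no amount of supply
improves on this. \citet{CDHW25} introduced \emph{supply-based pricing}, where
the price of an item depends on how many of its own copies have been sold.
They proved a guarantee of $1-(k/(k+1))^k$, which tends to $1-1/e$. Their
prices use only each item's contribution to the optimum, and they showed that
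the guarantee is best possible for a seller limited to that information.

A seller who uses the full prior might do better, and for unit-demand buyers
she does. For generic distributions and large $k$, \citet{Huang26} reaches
$9/13\approx0.692$ with two prices per item and approaches
$e/(e+1)\approx0.731$ with more. The same paper shows that no supply-based
mechanism exceeds $2\sqrt2-2\approx0.828$, already for unit-demand buyers. To
our knowledge this is also the best upper bound for XOS buyers with large
supply. It leaves a wide interval, and the following question:
\emph{can supply-based pricing beat $1-1/e$ for XOS buyers?}

\subsection{Our results}

The answer is no. This determines the large-supply ratio of supply-based
pricing.

\paragraph{1. Tightness of $1-1/e$ for supply-based pricing.}
Our main theorem lowers the upper bound from $2\sqrt2-2$ to $1-1/e$.

\begin{inftheorem}[Supply-based pricing, Proposition~\ref{prop:main}]
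Let $k\ge1$ and $\epsilon>0$. There is a market with XOS buyers and $k$ copies
per item in which every randomized supply-based mechanism earns at most
$1-1/e+\epsilon$ times the prophet's welfare in some fixed arrival order,
however ties are broken.
\end{inftheorem}

Together with the guarantee of \citet{CDHW25}, this locates the optimal ratio
within $O(1/k)$ for every $k$. Full knowledge of the prior thus gives no
asymptotic advantage over one number per item. The theorem also separates the
two valuation classes: with large supply, two prices guarantee more for
unit-demand buyers than any number of prices guarantees for XOS buyers. The
hard valuations are of the kind in our opening example. Each buyer chooses one
of several disjoint blocks of items and is additive inside it.

\paragraph{2. Few prices are nearly optimal.}
The schedule of \citet{CDHW25} charges a different price for every copy.
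Grouping the copies into $r$ tiers is a small change to their argument. In view
of our upper bound, it loses almost nothing against \emph{any} supply-based
mechanism.

\begin{inftheorem}[Few prices, Theorem~\ref{thm:few}]
For XOS buyers, a deterministic mechanism with $r$ prices per item earns at
least $1-1/e-1/(2r)-1/(2k)$ times the ex-ante optimum.
\end{inftheorem}

\paragraph{3. Unit-demand buyers who optimize imprecisely.}
The same construction shows that $1-1/e$ is also a barrier for unit-demand
buyers, once they may overlook arbitrarily small differences in utility.

\begin{inftheorem}[Imprecise buyers, Theorem~\ref{thm:warmup}]
Let $k\ge1$ and $\gamma>0$. If unit-demand buyers may take any option within
$\gamma$ of their best utility, then supply-based pricing cannot guarantee more
than $1-1/e$. This holds even when all values are known and lie in $\{0,1\}$.
\end{inftheorem}

\medskip
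We note what these results do not cover. For unit-demand buyers who optimize
exactly, the bounds $e/(e+1)$ and $2\sqrt2-2$ of \citet{Huang26} are unchanged.
We do not find the exact XOS ratio for a fixed $k\geq2$ or a fixed $r\ge2$.
As in \citet{Huang26}, schedules are nondecreasing, and the number of items in
the hard instance is very large compared with $k$.

\subsection{Technical overview}

\paragraph{Why the triangular instance is not enough.}
The constant $1-1/e$ comes from online matching~\cite{KVV90,KP00,MSVV07}.
Items are split into slices $1,\ldots,T$, and the buyers of stage $t$ accept
items from slices $t,\ldots,T$. An algorithm that cannot tell the slices apart
spreads early buyers over all of them. It then runs out of the last slices
while the first remain partly unsold. This argument needs the graph to be
secret, as \citet{EFF18} point out. Our seller knows the market, and a tiny
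discount on early slices would send every buyer to her own slice.

\paragraph{Hiding the slices in a grid.}
We index both items and buyers by the grid $[T]^d$, with $d$ huge. A buyer at
$x$ accepts any item $y$ with $y\ge x$ in every coordinate. Each coordinate $c$
cuts the grid into $T$ slices, and sorting the buyers by $x_c$ produces a
triangular instance. The market is the same for all $c$, and only the order
changes. Suppose also that buyers are nudged, very slightly, toward larger
$y_c$. To resist the nudge, the seller would have to favor early slices in
most of the $d$ directions at once.

We show that she cannot. Round each price schedule to one of finitely many
colors. For any coloring and most directions $c$, each slice can be matched
almost perfectly to the next, with every item matched to an item of the same
color above it in the grid. (The proof works with the dual of this statement.)
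In a matched pair the upper item is acceptable whenever the lower one is, and
it wins any near tie, so it has always sold at least as much. This inequality
is all that the triangular argument needs. To find the matching we walk up the
grid along a random chain. We then use the fact that in any color sequence, two
adjacent windows of a random scale have similar color
frequencies~\cite{Drucker13,FKT17,QV19}.

\paragraph{Nudging buyers who optimize exactly.}
For XOS buyers, each grid point becomes a large block of items, and a buyer
shops in a single block. We borrow from \citet{Huang26} the idea of
\emph{blockers}, who rarely want anything and whose position in the order
varies. Here a batch of blockers exhausts a tiny random fraction of a block.
This is no help against a unit-demand buyer, who needs only one item. A buyer
who adds up her surplus over the block, however, loses a predictable amount.
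Sending more batches to earlier slices creates the nudge at negligible cost.

The seller might try to escape by pricing so close to the buyers' values that
every surplus, and hence the nudge, is vanishingly small. We prevent this by
drawing item values from a short interval. A block with almost no surplus then
also makes almost no sales.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:upper} states the
grid lemma and applies it, first to imprecise unit-demand buyers
(Section~\ref{sec:warmup}) and then to XOS buyers (Section~\ref{sec:main}).
Section~\ref{sec:few} gives the matching guarantee with few prices, and
Section~\ref{sec:related} covers other related work.
Appendix~\ref{app:proofs} contains the two deferred proofs.

\section{Preliminaries}
\label{sec:prelim}

We use the model and terminology of \citet{CDHW25} and \citet{Huang26}.

\subsection{Combinatorial auctions and the hindsight optimum}

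Item $j\in[m]$ has $k_j$ copies. Let $K=(k_1,\ldots,k_m)$ and $k=\min_jk_j$.
Buyer $i\in[n]$ has a valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ drawn from
$\D_i$, independently of the other buyers, and $\D=\prod_i\D_i$. An allocation
gives each buyer a set $S_i\subseteq[m]$, with item $j$ in at most $k_j$ of the
sets. Its welfare is $\sum_iv_i(S_i)$. We write $\prophet(\D,K)$ for the
expected welfare of the best allocation in hindsight.

In the ex-ante relaxation, $S_i$ is a randomized function of $v_i$ alone, and
we require only $\sum_i\Pr[j\in S_i]\le k_j$ for every $j$. The largest
expected welfare under these constraints is $\eaopt(\D,K)$. It is at least
$\prophet(\D,K)$.

\subsection{Buyer valuations}

A valuation is \emph{XOS} if it is the maximum of a family of additive
valuations with nonnegative coefficients. For each set $S$ it then has
\emph{supporting values} $(a_j)_{j\in S}$, which satisfy
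$v(S)=\sum_{j\in S}a_j$ and $v(S')\ge\sum_{j\in S'}a_j$ for all
$S'\subseteq S$. Additive valuations are XOS. So are \emph{unit-demand}
valuations, which have the form $v(S)=\max_{j\in S}v(\{j\})$.

\subsection{Pricing mechanisms}

A deterministic \emph{supply-based mechanism} chooses prices
$0\le p_{j,1}\le\cdots\le p_{j,k_j}\le\infty$ for each item $j$. The
\emph{current price} of $j$ is $p_{j,s}$ when $s-1$ copies have been sold, and
$\infty$ when none remain. An infinite price lets the seller withhold a copy.
The mechanism \emph{uses $r$ prices} if each schedule takes at most $r$ values.
A randomized mechanism draws all the schedules from an arbitrary joint
distribution, independently of the valuations and the order.

Except in Section~\ref{sec:warmup}, each arriving buyer takes a bundle that
maximizes her value minus its current price. Ties may be broken by any rule
that does not look at the valuations of later buyers.

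\subsection{Performance metric}

The seller knows $(\D,K)$. The order $\pi$ is hidden from her and is fixed
before any randomness is drawn. We write $\welfare(M,\D,K;\pi)$ for the
expected welfare of mechanism $M$. Let $\rho(k)$ be the supremum of all
$\alpha$ such that every XOS instance with minimum supply at least $k$ has a
randomized supply-based mechanism $M$ with
\[
 \welfare(M,\D,K;\pi)\ge\alpha\cdot\eaopt(\D,K)\qquad\text{for every }\pi.
\]
Our upper bounds are proved against $\prophet$ and our guarantee against
$\eaopt$, so each of them applies to both benchmarks.

\section{Upper Bounds}
\label{sec:upper}

Both constructions in this section live on the grid $Y=[T]^d$. For $x,y\in Y$,
write $x\le y$ if $x_c\le y_c$ for all $c\in[d]$. For a direction $c$, the
\emph{$t$-th slice} is $\{y:y_c=t\}$. It has $|Y|/T$ points. Given colorings
$\chi_1,\ldots,\chi_{T-1}$ of $Y$, we call $(y,y')$ a pair of
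\emph{$c$-twins} if, for some $t<T$,
\[
 y\le y',\qquad y_c=t,\qquad y'_c=t+1,\qquad \chi_t(y)=\chi_t(y').
\]

The following lemma contains all the combinatorics we need. One should think
of $z^t(y)$ as the fraction of the supply at $y$ that has been used once the
buyers of the first $t$ slices have arrived.

\begin{lemma}[Grid lemma]
\label{lem:grid}
For all integers $T\ge5$ and $q\ge1$ and every $\eta>0$, there is a dimension
$d$ with the following property. Let $\chi_1,\ldots,\chi_{T-1}$ be any
colorings of $Y=[T]^d$, each with at most $q$ colors. Then there are
$\Delta_1,\ldots,\Delta_d\ge0$ with $\frac1d\sum_c\Delta_c\le\eta$ such that,
for every $c\in[d]$, all functions $z^1,\ldots,z^T:Y\to[0,1]$ with
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=2pt]
 \item $\sum_{y\in Y}z^t(y)\le t|Y|/T$ for every $t$,
 \item $z^t(y)=z^{y_c}(y)$ whenever $t\ge y_c$, and
 \item $z^t(y)\le z^t(y')$ for every $t$ and all $c$-twins $(y,y')$
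\end{enumerate}
satisfy
\[
 \frac1{|Y|}\sum_{y\in Y}z^T(y)\le1-\frac1e+\frac2T+\Delta_c .
\]
\end{lemma}

The proof is in Appendix~\ref{app:grid}. In our applications, (a) holds because
each buyer makes only one choice, and (b) holds because later buyers have no
use for earlier slices. The work lies in securing (c). Section~\ref{sec:warmup}
obtains it from the buyers' imprecision, and Section~\ref{sec:main} obtains it
from blockers.

\subsection{Warm-up: imprecise unit-demand buyers}
\label{sec:warmup}

A choice rule is \emph{$\gamma$-approximate} if, at any current prices, it
selects a bundle whose utility is within $\gamma$ of the maximum.

\begin{theorem}
\label{thm:warmup}
Let $k\ge1$, $\gamma>0$ and $\eta\in(0,1/8)$. There are an instance with
deterministic $\{0,1\}$-valued unit-demand buyers and $k$ copies per item,
orders $\pi_1,\ldots,\pi_d$, and $\gamma$-approximate choice rules for each
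order, under which every supply-based mechanism $M$ has
\[
 \frac1d\sum_{c=1}^d\welfare(M,\D,K;\pi_c)
 \le\left(1-\frac1e+3\eta\right)\prophet(\D,K).
\]
\end{theorem}

\begin{proof}
It is enough to treat deterministic mechanisms, since the inequality is
preserved by averaging.

\paragraph{The instance.}
Put $T=\lceil1/\eta\rceil$ and $q=(\lfloor T/\gamma\rfloor+2)^k$, and take $d$
from Lemma~\ref{lem:grid}. The items are the points of $Y$. For each $x\in Y$
there are $k$ buyers of \emph{type} $x$, who value item $y$ at $1$ if $y\ge x$
and at $0$ otherwise.

\paragraph{Arrival orders and the benchmark.}
In $\pi_c$, buyers arrive in nondecreasing order of $x_c$. A buyer of type $x$
considers the items $y\ge x$ whose current price $p_y$ is at most $1$. She
takes one that maximizes the score $1-p_y+\gamma y_c/T$, and takes nothing if
there is no such item. This rule is $\gamma$-approximate. The prophet gives
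item $x$ to the buyers of type $x$ and obtains $k|Y|$.

\paragraph{Twins.}
Color $y$ by the vector whose $s$-th entry, for $s\in[k]$, is
$\lfloor Tp_{y,s}/\gamma\rfloor$ if $p_{y,s}\le1$ and a special symbol
otherwise. Use this coloring for every $\chi_t$. Let $(y,y')$ be $c$-twins, and
suppose that in $\pi_c$ some buyer takes the $s$-th copy of $y$. Then
$p_{y,s}\le1$, so $p_{y',s}\le1$ and $p_{y',s}<p_{y,s}+\gamma/T$. Her type $x$
satisfies $x\le y\le y'$. If fewer than $s$ copies of $y'$ had been sold, the
current price of $y'$ would be at most $p_{y',s}$. Since $y'_c=y_c+1$, item
$y'$ would then have a strictly higher score than $y$. Hence at all times $y'$
has sold at least as many copies as $y$.

\paragraph{Welfare.}
Let $z^t(y)$ be the fraction of the copies of $y$ that are sold to buyers with
$x_c\le t$. There are $tk|Y|/T$ such buyers, which gives (a). Buyers with
$x_c>y_c$ never take $y$, which gives (b). We have just proved (c). The welfare
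is $k\sum_yz^T(y)\le(1-1/e+2/T+\Delta_c)k|Y|$. Averaging over $c$ finishes the
proof.
\end{proof}

\subsection{A \texorpdfstring{$1-1/e$}{1-1/e} bound for supply-based pricing}
\label{sec:main}

We return to buyers who optimize exactly.

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $\eta\in(0,1/8)$. There are an instance with XOS buyers and
exactly $k$ copies per item, and orders $\pi_1,\ldots,\pi_d$, such that for
every randomized supply-based mechanism $M$ and every tie-breaking rule,
\[
 \frac1d\sum_{c=1}^d\welfare(M,\D,K;\pi_c)
 \le\left(1-\frac1e+11\eta\right)\prophet(\D,K).
\]
\end{theorem}

\begin{proposition}
\label{prop:main}
Let $k\ge1$ and $\epsilon>0$. There is an instance with XOS buyers and exactly
$k$ copies per item on which every randomized supply-based mechanism $M$ has an
order $\pi$ with
\[
 \welfare(M,\D,K;\pi)\le\left(1-\frac1e+\epsilon\right)\prophet(\D,K).
\]
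Consequently $\rho(k)\le1-1/e$ for every $k$.
\end{proposition}

The proposition follows from the theorem by taking
$\eta<\min\{1/8,\epsilon/11\}$ and the worst of the $d$ orders.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The instance and the orders will not depend on the mechanism, so again it
suffices to treat deterministic mechanisms.

\paragraph{The instance.}
Set
\[
 T=\lceil1/\eta\rceil,\quad
 \beta=\frac\eta T,\quad
 \kappa=\beta^k,\quad
 \theta=\frac{\eta^3}2,\quad
 \gamma=\frac{\kappa\theta}4,\quad
 q=(\lfloor2/\gamma\rfloor+1)^k,
\]
and take $d$ from Lemma~\ref{lem:grid} for $T,q,\eta$. Each point $y\in Y$ has
its own \emph{block} $I_y$ of $B$ items, with $k$ copies of each. The integer
$B$ is chosen last, in Claim~\ref{clm:surplus}. Let $V=kB|Y|$ be the total
number of copies. There are three kinds of buyers. All the values below are
drawn independently across buyers and items.
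\begin{itemize}[leftmargin=*,itemsep=3pt]
 \item \emph{Main buyers.} For each $x\in Y$ there are $k$ main buyers of type
 $x$. Such a buyer $i$ draws $a_{ij}\sim\Unif[1,1+\eta]$ for every item $j$ and
 has the XOS valuation
 \[
  v_i(S)=\max_{y\ge x}\ \sum_{j\in S\cap I_y}a_{ij}.
 \]
 \item \emph{Blockers.} Each block has $T-1$ numbered batches of $k$ additive
 buyers. For each item of that block, a blocker is \emph{active} with
 probability $\beta$, and her value for the item is then drawn from
 $\Unif[2,3]$. All her other values are zero.
 \item \emph{Initial buyers.} There are $k$ additive buyers whose value for
 each item is drawn from $\Unif[0,\eta]$. As in \citet{Huang26}, their only
 role is to remove free copies.
\end{itemize}

\paragraph{Arrival orders and the benchmark.}
The order $\pi_c$ has four phases:
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=1pt]
 \item the initial buyers;
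 \item for each $y\in Y$, the first $T-y_c$ batches of blockers of $I_y$;
 \item the main buyers, in nondecreasing order of $x_c$;
 \item all other blockers.
\end{enumerate}
The initial buyers, and the blockers of any one block, keep the same relative
order in every $\pi_c$. The prophet can give the whole of $I_x$ to each main
buyer of type $x$, so
\begin{equation}
 \prophet(\D,K)\ge V.
 \label{eq:benchmark}
\end{equation}

\paragraph{Visits.}
Fix a deterministic mechanism. Almost surely, the initial buyers' values are
all positive and no nonzero item value equals a price in the schedules. We
assume this from now on. After phase~1 every current price is positive.
Indeed, if an item still had price zero, then its price was zero throughout, so
all $k$ initial buyers bought it and it would be sold out. It follows that each
additive buyer purchases exactly the items that she values above their current
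prices.

For a main buyer $i$ who faces current prices $p$, define her \emph{surplus} in
block $y$ as
\[
 \sigma_i(y)=\sum_{j\in I_y}(a_{ij}-p_j)_+ .
\]
Because prices are positive, an optimal bundle contains no item outside the
block that attains the maximum in $v_i$. So either she buys nothing, or she
chooses a block $y\ge x$ of largest surplus and buys precisely the items
$j\in I_y$ with $a_{ij}>p_j$. In the second case we say that she \emph{visits}
$y$. This description holds under any tie-breaking rule.

The next claim says that a buyer's surplus in a block is essentially determined
by two numbers: how many batches of blockers the block has met, and how many
visits it has had.

\begin{claim}
\label{clm:surplus}
One can choose $B$, depending only on $k$ and $\eta$, so that the following
holds for every deterministic mechanism. There are numbers $U_y(h,s)\in[0,2]$,
for $y\in Y$, $0\le h<T$ and $s\ge1$, and an event $G$ of probability at least
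$1-\eta$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
 \item $U_y(h,s)$ is nonincreasing in $s$.
 \item $U_y(h+1,s)\le(1-\kappa)\,U_y(h,s)$ for $h\le T-2$.
 \item Suppose that $G$ occurs and that main buyer $i$ arrives in $\pi_c$ when
 block $y$ has had $s-1$ visits. Put $u=U_y(T-y_c,s)$. Then
 $|\sigma_i(y)-Bu|\le\gamma B$. Moreover, if $u<\theta$, then at most
 $2\eta B$ items $j\in I_y$ have $a_{ij}>p_j$.
\end{enumerate}
\end{claim}

Here $U_y(h,s)$ is the expected surplus per item of the $s$-th visitor after
$h$ batches. Part~(ii) holds because one more batch makes each item
unaffordable with probability at least $\kappa$. Part~(iii) is a concentration
bound. The proof is in Appendix~\ref{app:surplus}.

\paragraph{Twins.}
For $t<T$, color the grid by
\[
 \chi_t(y)=\Bigl(\bigl\lfloor U_y(T-t-1,s)/\gamma\bigr\rfloor\Bigr)_{s\in[k]} .
\]
Each $\chi_t$ has at most $q$ colors and is determined by the mechanism. Let
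$\Delta_1,\ldots,\Delta_d$ be the numbers given by Lemma~\ref{lem:grid}.

Fix $c$, and assume that $G$ occurs. Let
\[
 s^*(y)=\bigl|\{s\in[k]:U_y(T-y_c,s)\ge\theta\}\bigr| .
\]
By (i), the set on the right is $\{1,\ldots,s^*(y)\}$. At any moment of
phase~3, let $N(y)$ be the number of visits to $y$ so far, and let
$Z(y)=\min\{N(y),s^*(y)\}$. We show that at every moment,
\begin{equation}
 Z(y)\le Z(y')\qquad\text{for all $c$-twins }(y,y').
 \label{eq:twins}
\end{equation}

Let $s=Z(y)$. We may assume $s\ge1$. Write $h=T-y_c-1$, so that $y$ has met
$h+1$ batches and $y'$ has met $h$. Put $u=U_y(h+1,s)$. Since $s\le s^*(y)$, we
have $u\ge\theta$. By (ii),
\[
 U_y(h,s)\ge\frac u{1-\kappa}\ge u+\kappa\theta=u+4\gamma .
\]
The twins have the same color and $s\le k$, so
\begin{equation}
 U_{y'}(h,s)>U_y(h,s)-\gamma\ge u+3\gamma .
 \label{eq:gap}
\end{equation}
In particular $U_{y'}(h,s)\ge\theta$, and so $s^*(y')\ge s$.

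Now consider the buyer $i$ who made the $s$-th visit to $y$. Her type $x$
satisfies $x\le y\le y'$, so she could have chosen $y'$. By (iii),
$\sigma_i(y)\le(u+\gamma)B$. Suppose that $y'$ had been visited at most $s-1$
times when she arrived. Then (iii), (i) and \eqref{eq:gap} give
\[
 \sigma_i(y')\ge\bigl(U_{y'}(h,s)-\gamma\bigr)B>(u+2\gamma)B>\sigma_i(y),
\]
which contradicts her choice of $y$. Hence $N(y')\ge s$, and \eqref{eq:twins}
follows.

\paragraph{Welfare assuming Claim~\ref{clm:surplus}.}
Let $z^t(y)$ be the value of $Z(y)/k$ just after the main buyers with
$x_c\le t$ have arrived. Each of these $tk|Y|/T$ buyers makes at most one
visit, so condition~(a) of Lemma~\ref{lem:grid} holds. A buyer with $x_c>y_c$
cannot visit $y$, so (b) holds. Condition~(c) is \eqref{eq:twins}. Thus, at the
end of phase~3,
\begin{equation}
 \sum_yZ(y)\le\left(1-\frac1e+\frac2T+\Delta_c\right)k|Y| .
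 \label{eq:count}
\end{equation}

We next check that the main buyers purchase at most $BZ(y)+2\eta BN(y)$ copies
from block $y$. If $Z(y)=k$, this is true because the block has only $kB$
copies. Suppose that $Z(y)<k$. Each of the first $Z(y)$ visits takes at most
$B$ copies. If there are further visits, then $Z(y)=s^*(y)<k$. Each further
visit therefore has an index $s$ with
$U_y(T-y_c,s)\le U_y(T-y_c,s^*(y)+1)<\theta$, and by (iii) it takes at most
$2\eta B$ copies.

We have $\sum_yN(y)\le k|Y|$, and each copy is worth at most $1+\eta$ to a main
buyer. So on $G$, by \eqref{eq:count}, the main buyers' welfare in $\pi_c$ is at
most
\[
 (1+\eta)\left(1-\frac1e+\frac2T+\Delta_c+2\eta\right)V .
\]
Outside $G$ it is at most $(1+\eta)V$. The initial buyers' values for all items
sum to $\eta V/2$ in expectation. The blockers' values sum to
$\frac52\beta(T-1)V\le\frac52\eta V$ in expectation. Using $2/T\le2\eta$,
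$\frac1d\sum_c\Delta_c\le\eta$ and $\Pr[G]\ge1-\eta$, we obtain
\[
 \frac1d\sum_{c=1}^d\welfare(M,\D,K;\pi_c)
 \le(1+\eta)\left(1-\frac1e+6\eta\right)V+3\eta V
 \le\left(1-\frac1e+11\eta\right)V,
\]
where the last step uses $\eta<1/8$. The theorem now follows from
\eqref{eq:benchmark}.
\end{proof}

\section{Supply-Based Pricing with Few Prices}
\label{sec:few}

A constant number of prices comes arbitrarily close to the bound of
Section~\ref{sec:main}. The argument below is that of \citet{CDHW25}, applied to
tiers of copies instead of single copies. Including it makes both sides of our
characterization self-contained.

\begin{theorem}
\label{thm:few}
For every $r\ge1$ and every instance with XOS buyers, there is a deterministic
supply-based mechanism $M_r$ that uses $r$ prices and satisfies, for every order
$\pi$ and every tie-breaking rule,
\[
 \welfare(M_r,\D,K;\pi)
 \ge\left(1-\frac1e-\frac1{2r}-\frac1{2k}\right)\eaopt(\D,K).
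\]
If $r$ divides every $k_j$, the factor can be replaced by $1-(r/(r+1))^r$.
\end{theorem}

\begin{proof}
Let $(S_i)$ be an optimal ex-ante solution, and let $(a_{ij})_{j\in S_i}$ be
supporting values of $v_i$ for $S_i$. Define
\[
 Q_j=\sum_i\E\bigl[a_{ij}\one\{j\in S_i\}\bigr],\qquad
 \phi_{ij}(p)=\E\bigl[(a_{ij}-p)_+\one\{j\in S_i\}\bigr].
\]
Then $\sum_jQ_j=\eaopt(\D,K)$. Each $\phi_{ij}$ is nonnegative and
nonincreasing, and $\sum_i\phi_{ij}(p)\ge Q_j-k_jp$ for finite $p$.

Split the copies of $j$ into consecutive tiers of sizes
$t_1,\ldots,t_r\in\{\lfloor k_j/r\rfloor,\lceil k_j/r\rceil\}$, and let
$\Pi_j=\prod_{\ell=1}^r(1+t_\ell/k_j)$. Define
\[
 b_1=\frac{Q_j}{k_j\Pi_j},\qquad
 b_{\ell+1}=b_\ell\left(1+\frac{t_\ell}{k_j}\right)\quad(1\le\ell\le r),
\]
so that $b_{r+1}=Q_j/k_j$. Charge $b_\ell$ for the copies in tier $\ell$. Since
$t_\ell b_\ell=k_j(b_{\ell+1}-b_\ell)$, the first $\ell-1$ tiers together bring
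revenue $k_jb_\ell-Q_j/\Pi_j$.

Let $P_j$ be the current price of $j$ at the end of the process. The prices that
buyer $i$ faces are independent of $(v_i,S_i)$ and are at most the final
prices. She can always buy those items of $S_i$ whose supporting values exceed
their prices. Her expected utility is therefore at least
$\sum_j\E[\phi_{ij}(P_j)]$. Writing $R_j$ for the revenue from $j$, we get
\[
 \welfare(M_r,\D,K;\pi)\ge\sum_j\E\Bigl[R_j+\sum_i\phi_{ij}(P_j)\Bigr].
\]
If the next unsold copy of $j$ lies in tier $\ell$, the bracket is at least
$(k_jb_\ell-Q_j/\Pi_j)+(Q_j-k_jb_\ell)$. If $j$ is sold out, it is at least
$k_jb_{r+1}-Q_j/\Pi_j$. Both expressions equal $(1-1/\Pi_j)Q_j$.

When $r$ divides $k_j$ we have $\Pi_j=(1+1/r)^r$. In general, put
$\xi=1/(2r)+1/(2k)\le1$. The inequality $\ln(1+w)\ge w-w^2/2$ for $w\geq0$
gives $\ln\Pi_j\ge1-\max_\ell t_\ell/(2k_j)\ge1-\xi$. Hence
$1/\Pi_j\le e^{\xi-1}\le1/e+\xi$.
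\end{proof}

Taking $r\to\infty$ in Theorem~\ref{thm:few} and combining it with
Proposition~\ref{prop:main} gives the characterization.

\begin{corollary}
For every $k\ge1$,
\[
 1-\frac1e-\frac1{2k}\le\rho(k)\le1-\frac1e .
\]
In particular, $\lim_{k\to\infty}\rho(k)=1-1/e$. For $k\ge1/\epsilon$, a
deterministic mechanism with $\lceil1/\epsilon\rceil$ prices per item comes
within $\epsilon$ of this limit.
\end{corollary}

\section{Further Related Work}
\label{sec:related}

\paragraph{Dynamic prices.}
\citet{CDHW25} achieve $1-O(\sqrt{\log k/k})$ for XOS buyers when prices may
depend on the arriving buyer's distribution and on the stock of every item.
Proposition~\ref{prop:main} shows that, in the limit, giving up this
flexibility costs exactly a $1/e$ fraction of the optimum.

\paragraph{Online matching.}
The triangular instance is due to \citet{KVV90}. Versions with large capacities
appear in \citet{KP00} and \citet{MSVV07}, and the counting step in
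Appendix~\ref{app:grid} is a variant of the standard calculation for these
instances. In all of these works the algorithm does not know the graph.

\paragraph{Known markets with unknown order.}
\citet{CEFF16} and \citet{EFF18} study static prices for known unit-demand
buyers, with one copy of each item and an order chosen after the prices are
seen. For $\{0,1\}$ values they place the optimal ratio between $0.51$ and
$2/3$. Theorem~\ref{thm:warmup} concerns a different adversary. It does not see
the realized prices, but it controls near ties.

\paragraph{Repetition at a random scale.}
The comparison of adjacent dyadic windows in Appendix~\ref{app:grid} is the
argument behind the density prediction game of \citet{Drucker13} and the local
repetition lemma of \citet{FKT17}; see also \citet{QV19}. Hiding a structure in
one of many coordinates is familiar from dictatorship tests. Directed acyclic
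graphs that no labeling with few values can order well were used by
\citet{GMR08}, and Lemma~\ref{lem:grid} is similar in spirit.

\section{AI Disclosure}

The results and text of this paper were produced by Claude, an AI system. The
proofs have not been independently refereed.

\appendix
\section{Deferred Proofs for Section~\ref{sec:upper}}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:grid}}
\label{app:grid}

\begin{proof}
Choose a positive integer $J$, put $L=2^J$, and then choose $d\ge2L$, so that
\begin{equation}
 \sqrt{q/J}\le\frac\eta{2T},\qquad L\sqrt{2T/d}\le\frac\eta{2T}.
 \label{eq:parameters}
\end{equation}
For $z:Y\to[0,1]$, let $\bar z_{c,t}$ be the average of $z$ over the slice
$\{y:y_c=t\}$. For $t<T$, define
\[
 \delta_{c,t}=\max_z\ \bigl(\bar z_{c,t}-\bar z_{c,t+1}\bigr),
\]
where $z$ ranges over the functions $Y\to[0,1]$ such that $z(y)\le z(y')$ for
all $c$-twins $(y,y')$. The maximum exists by compactness, and $z=0$ shows that
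it is nonnegative. Set $\Delta_c=\sum_{t<T}\delta_{c,t}$.

We first prove that, for each $t<T$,
\begin{equation}
 \frac1d\sum_{c=1}^d\delta_{c,t}\le\sqrt{q/J}+L\sqrt{2T/d}.
 \label{eq:defect}
\end{equation}
By \eqref{eq:parameters}, this gives $\frac1d\sum_c\Delta_c\le\eta$. Fix $t$.
For each $c$, fix a function $f_c$ that attains $\delta_{c,t}$.

\paragraph{A random chain.}
Draw a uniform point $w\in Y$ and, independently, a uniform sequence
$c_1,\ldots,c_{L-1}$ of distinct coordinates. For $\lambda\in[L]$, let
$y^\lambda$ agree with $w$ outside these coordinates, and let
\[
 y^\lambda_{c_\ell}=
 \begin{cases}
  t&\text{if }\lambda\le\ell,\\
  t+1&\text{if }\lambda>\ell.
 \end{cases}
\]
Then $y^1\le y^2\le\cdots\le y^L$.

Independently, choose a uniform depth $g\in\{0,\ldots,J-1\}$. Then choose a
uniform interval $A$ from the partition of $[L]$ into $2^g$ consecutive
intervals of equal length. Let $A^-$ and $A^+$ be the left and right halves of
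$A$, and set $c=c_{\max A^-}$. The direction $c$ is uniform on $[d]$ and
independent of $A$. Moreover, $y^\lambda_c=t$ for $\lambda\in A^-$ and
$y^\lambda_c=t+1$ for $\lambda\in A^+$. We bound the expectation of
\[
 X=\avg_{\lambda\in A^-}f_c(y^\lambda)-\avg_{\lambda\in A^+}f_c(y^\lambda)
\]
from above and from below.

\paragraph{The two halves have similar colors.}
Condition on $w$ and $c_1,\ldots,c_{L-1}$. For an interval $A'\subseteq[L]$, let
$\mu_{A'}$ be the distribution of $\chi_t(y^\lambda)$ when $\lambda$ is uniform
in $A'$. We view it as a vector in $\mathbb R^q$. For a given $A$, we can couple
a uniform $\lambda^-\in A^-$ with a uniform $\lambda^+\in A^+$ so that their
colors differ with probability $\TV(\mu_{A^-},\mu_{A^+})$. When the colors
agree, $(y^{\lambda^-},y^{\lambda^+})$ are $c$-twins, and so
$f_c(y^{\lambda^-})\le f_c(y^{\lambda^+})$. Since $f_c$ takes values in
$[0,1]$,
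\[
 X\le\TV(\mu_{A^-},\mu_{A^+})\le\frac{\sqrt q}2\,\|\mu_{A^-}-\mu_{A^+}\|_2 .
\]
For $0\le g\le J$, let $e_g\in[0,1]$ be the average of $\|\mu_{A'}\|_2^2$ over
the $2^g$ intervals $A'$ of depth $g$. Because $\mu_A$ is the midpoint of
$\mu_{A^-}$ and $\mu_{A^+}$,
\[
 \|\mu_{A^-}-\mu_{A^+}\|_2^2
 =4\left(\frac{\|\mu_{A^-}\|_2^2+\|\mu_{A^+}\|_2^2}2-\|\mu_A\|_2^2\right).
\]
The mean of this quantity over $A$ is
$\frac4J\sum_{g<J}(e_{g+1}-e_g)\le4/J$. Jensen's inequality gives
\begin{equation}
 \E[X]\le\sqrt{q/J}.
 \label{eq:X-upper}
\end{equation}

\paragraph{Each point of the chain is nearly uniform on its slice.}
Now condition instead on $A$ and $c$, and fix $\lambda\in A$. The point
$y^\lambda$ can be generated as follows. Start from a uniform point of its slice
in direction $c$. Then overwrite $L-2$ distinct, uniformly chosen coordinates
other than $c$ with prescribed values, one at a time.

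Consider one of these steps, conditioned on the positions overwritten earlier.
There are $N\ge d-L\ge d/2$ untouched coordinates other than $c$. They are
uniform on $[T]^N$, and a uniformly chosen one of them is set to a given value
$a$. The new law has density $(T/N)\cdot|\{i:\omega_i=a\}|$ at
$\omega\in[T]^N$, relative to the uniform law. Under the uniform law this
density has mean $1$ and variance $(T-1)/N$. By Cauchy--Schwarz, the step moves
the distribution by at most $\frac12\sqrt{2T/d}$ in total variation. The same
bound holds after averaging over the earlier positions.

So the law of $y^\lambda$ is within $\frac L2\sqrt{2T/d}$ of uniform on its
slice. The function $f_c$ is fixed by our conditioning and takes values in
$[0,1]$. Applying this to both halves of $A$ gives
\[
 \E[X\mid A,c]\ge\delta_{c,t}-L\sqrt{2T/d}.
\]
Averaging over $A$ and $c$ and comparing with \eqref{eq:X-upper} proves
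\eqref{eq:defect}.

\paragraph{Counting along the slices.}
Fix $c$ and functions $z^1,\ldots,z^T$ that satisfy (a)--(c). Write
$\Delta=\Delta_c$. The desired bound is trivial if $\Delta>1$, so assume
$\Delta\le1$. Let $m_t$ be the average of $z^t$ over slice $t$. By (b), the
average of $z^t$ over an earlier slice $s$ is $m_s$. By (c) and the definition
of $\delta_{c,t},\ldots,\delta_{c,T-1}$, its average over each later slice is at
least $m_t-\Delta$. By (a), the $T$ slice averages of $z^t$ sum to at most $t$.
Therefore
\[
 \sum_{s\le t}m_s+(T-t)(m_t-\Delta)\le t .
\]
Let $D_t=\sum_{s\le t}(1-m_s)$, with $D_0=0$. This sequence is nondecreasing.
The last inequality reads $D_t\ge(T-t)(m_t-\Delta)$. Substituting
$m_t=1-D_t+D_{t-1}$ and rearranging, we get for $t<T$
\[
 \frac{D_t}{T-t}\ge\frac{D_{t-1}}{T-t+1}+\frac{1-\Delta}{T-t+1}.
\]
Let $\nu=\lfloor(T+1)/e\rfloor-1$. Since $T\ge5$, we have $1\le\nu<T$. Also
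$\nu\ge T/e-2$. Summing over $t=1,\ldots,T-\nu$ gives
\[
 D_T\ge D_{T-\nu}
 \ge(1-\Delta)\,\nu\sum_{i=\nu+1}^T\frac1i
 \ge(1-\Delta)\,\nu\ln\frac{T+1}{\nu+1}
 \ge(1-\Delta)\,\nu
 \ge\frac Te-2-T\Delta .
\]
By (b), the average of $z^T$ over $Y$ is $\frac1T\sum_tm_t=1-D_T/T$. This is at
most $1-1/e+2/T+\Delta$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:surplus}}
\label{app:surplus}

\begin{proof}
Fix a deterministic mechanism. To \emph{offer} an item to a buyer will mean
selling her a copy exactly when her value for it exceeds its current price.

For an item $j$, consider an experiment in which $j$ is offered in turn to the
initial buyers, to the first $h$ batches of blockers of its block, and to $s-1$
buyers with independent $\Unif[1,1+\eta]$ values. Let $P_j(h,s)$ be the current
price at the end. With one more independent draw $a\sim\Unif[1,1+\eta]$, define
\[
 U_y(h,s)=\frac1B\sum_{j\in I_y}\E\bigl[(a-P_j(h,s))_+\bigr],\qquad
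 F_y(h,s)=\frac1B\sum_{j\in I_y}\Pr\bigl[a>P_j(h,s)\bigr].
\]
Clearly $0\le U_y(h,s)\le1+\eta\le2$.

\paragraph{Monotonicity.}
A further offer cannot lower the current price, which proves~(i).

For (ii), run the experiments for $h$ and $h+1$ with the same values for all
the buyers they share. Just after the extra batch, the second run has sold at
least as many copies as the first. Later offers preserve this inequality,
because equal counts lead to the same decision and an offer changes a count by
at most one. Hence $P_j(h+1,s)\ge P_j(h,s)$.

With probability $\beta^k=\kappa$, independently of $a$ and $P_j(h,s)$, all $k$
blockers of the extra batch are active for $j$. In that case the price after
the batch is at least $2$. For if it were below $2$, it would have been below
$2$ throughout the batch, so all $k$ blockers would have bought a copy and $j$
would be sold out. Since $a<2$, we then have $(a-P_j(h+1,s))_+=0$. Taking
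expectations proves~(ii).

\paragraph{Small surplus implies few sales.}
For every $p\in[0,\infty]$,
\[
 \E[(a-p)_+]\ge\frac\eta2\,\Pr[a>p]^2 .
\]
This is an equality for $p\ge1$, and for $p<1$ the left side is at least
$\eta/2$. By Jensen's inequality, $U_y(h,s)\ge\frac\eta2F_y(h,s)^2$. Since
$\theta=\eta^3/2$,
\begin{equation}
 U_y(h,s)<\theta\quad\Longrightarrow\quad F_y(h,s)<\eta .
 \label{eq:few-sales}
\end{equation}

\paragraph{Concentration.}
A \emph{history} consists of a point $y\in Y$, a number
$h\in\{0,\ldots,T-1\}$, and a nonempty sequence $i_1,\ldots,i_s$ of distinct
main buyers. The number $H$ of histories is finite and depends only on $k$ and
$\eta$. In particular it does not depend on $B$.

Given a history, offer each item $j\in I_y$ to the initial buyers, to the first
$h$ batches of blockers of $I_y$, and to $i_1,\ldots,i_{s-1}$, using their
realized item values. Let $P_j$ be the resulting price. The two sums
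\[
 \sum_{j\in I_y}(a_{i_sj}-P_j)_+
 \qquad\text{and}\qquad
 \sum_{j\in I_y}\one\{a_{i_sj}>P_j\}
\]
have means $BU_y(h,s)$ and $BF_y(h,s)$. Each has $B$ terms in $[0,2]$. The
terms are independent, because all values are independent across items. By
Hoeffding's inequality, each sum deviates from its mean by more than $\gamma B$
with probability at most $2e^{-\gamma^2B/2}$. Choose $B$ so that
$4He^{-\gamma^2B/2}\le\eta$. This choice does not depend on the mechanism. Let
$G$ be the event that both sums are within $\gamma B$ of their means for every
history. Then $\Pr[G]\ge1-\eta$.

Finally, suppose that main buyer $i$ arrives in $\pi_c$ after $i_1,\ldots,i_{s-1}$
have visited block $y$, in that order. Copies from $I_y$ have been sold only to
the initial buyers, to the first $T-y_c$ batches of its own blockers, and to
these visitors. Each of them bought exactly the items of $I_y$ that she valued
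above their current prices. The current prices in $I_y$ are therefore the prices
$P_j$ of the history $(y,\,T-y_c,\,i_1,\ldots,i_{s-1},i)$. The event $G$ covers
all histories at once, so it does not matter that the visitors were determined
by the run. On $G$, the first sum is $\sigma_i(y)$, which gives
$|\sigma_i(y)-Bu|\le\gamma B$. If $u<\theta$, then by \eqref{eq:few-sales} the
second sum is at most $(\eta+\gamma)B\le2\eta B$. This proves~(iii).
\end{proof}

\end{document}
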